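\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}
\newcommand{\Dfn}[1]{{\sf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\T{\mathsf{T}}
\def\s{\square}

\begin{document}
\title[Type $C$ $k$-triangulations and fans of Dyck paths]{Type $C$
  $k$-triangulations and fans of Dyck paths,\\ without tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In this article, we give an elementary proof of the theorem of Rubey and
  Stump, conjectured by Soll and Welker, that centrally symmetric
  $k$-triangulations and symmetric fans of $k$ Dyck paths are equinumerous.
  Shifting a single chain shows that a certain local change of a symmetric
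  polyomino cannot increase its number of fillings without long chains.  Such
  changes lead from the polyomino for fans to the polyomino for triangulations,
  and then back to the first one, so all the inequalities are equalities.  The
  same shift shows that all centrally symmetric $k$-triangulations have the
  same size.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Jakob Jonsson showed in~\cite{Jonsson} that the $k$-triangulations of a convex
polygon are counted by fans of $k$ Dyck paths.  Centrally symmetric
$k$-triangulations were then studied by Daniel Soll and Volkmar Welker, who
proved that they all have the same size and conjectured a formula for their
number, see~\cite[Corollary~7 and Conjecture~13]{SollWelker}.

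Martin Rubey and Christian Stump settled the conjecture in
\cite[Theorem~7.1]{RubeyStump}, by showing that these triangulations are
counted by symmetric fans.  Their argument rests on two variants of the
Robinson--Schensted--Knuth correspondence, in the growth diagram form given by
Christian Krattenthaler~\cite{Krattenthaler}, together with Greene's theorem,
the symmetry of the correspondence, and evacuation.  Later, Cesar Ceballos,
Jean-Philippe Labb\'e and Christian Stump~\cite{CLS} described the
triangulations as facets of a subword complex, and Zachary Hamaker and Nathan
Williams~\cite{HamakerWilliams} used the theory of reduced words of type $B$ to
map them bijectively to plane partitions in a box.  From there, one reaches
symmetric fans by a theorem of Robert Proctor~\cite{Proctor}, for which
\cite{HPPW} gives a bijective proof.

In this paper, we prove the theorem of Rubey and Stump directly from the
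definitions, without quoting any other result.  Our only tool is an injection
that replaces $k$ cells of a filling by $k+1$ others.  It yields an inequality
between the numbers of fillings of two almost identical polyominoes.  We never
construct its inverse, because the inequalities can be arranged in a cycle.  We
also recover the count of fillings by size that is contained in the original
proof.  The results of~\cite{RubeyStump} on set partitions are not discussed.

Several ingredients have a history.  The injection is a version of the
transformation of J\"orgen Backelin, Julian West and Guoce Xin~\cite{BWX},
which Anna de Mier~\cite{deMier} extended to fillings with multiplicities.
Rearranging a polyomino in small steps is the strategy of~\cite{Jonsson,Rubey},
and of Svetlana Poznanovi\'c and Catherine Yan~\cite{PoznanovicYan}.  Counting
sets by first allowing multiplicities is done
in~\cite{Krattenthaler,Rubey,RubeyStump}.  Finally, Mireille Bousquet-M\'elou
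and Einar Steingr\'{\i}msson~\cite{BMS} applied the transformation
of~\cite{BWX} to symmetric fillings, with chains running across the axis of
symmetry, which requires a long argument.  What we add is the observation that
symmetry costs only a few lines when the chains run along the axis, the cycle
of polyominoes, and the treatment of maximal sets in
Section~\ref{sec:maximal}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Type $C$ $k$-triangulations and symmetric fans of Dyck paths}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:definitions}

Throughout, we fix integers $1\leq k\leq n$ and write
$[a,b]=\{a,a+1,\dots,b\}$.

Label the vertices of a regular $2n$-gon cyclically by $1,2,\dots,2n$, read
modulo $2n$.  A \Dfn{diagonal} joins any two distinct vertices, and a
\Dfn{$(k+1)$-crossing} consists of $k+1$ diagonals that cross pairwise in the
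interior.  A \Dfn{type $C_n$ $k$-triangulation} is a set of diagonals that is
invariant under the half-turn, has no $(k+1)$-crossing, and is maximal under
inclusion with these properties.  Since a diagonal does not cross its image
under the half-turn, it does not matter whether we test maximality by adding
single diagonals or opposite pairs.

A \Dfn{cell} is a pair $(a,b)\in\mathbb Z^2$, placed in row $a$ and column $b$
as in a matrix.  A \Dfn{symmetric fan of $k$ Dyck paths} is a family of $k$
disjoint paths in the trapezoid
$$\{(a,b): 1\leq a\leq b,\ a+b\leq 2n\},$$
where the $i$th path leads from $(i,2n-i)$ to the axis $a=b$ by unit steps to
the south or to the west.  The Dyck paths themselves are obtained by adding the
mirror images in the axis.

\begin{thm}[Theorem~7.1 of \cite{RubeyStump}]\label{thm:main}
  There are as many type $C_n$ $k$-triangulations as there are symmetric fans
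  of $k$ Dyck paths.
\end{thm}

We begin by translating both families into a common language.  For cells $z$
and $z'$ we write
\begin{itemize}
\item[] $z<z'$ if $z$ is strictly north and strictly west of $z'$, and
\item[] $z\preceq z'$ if $z$ is weakly south and weakly west of $z'$.
\end{itemize}
An \Dfn{$m$-chain} is a sequence $z_1<\dots<z_m$, and we extend $\preceq$ cell
by cell to chains of equal length.  The transposition $(a,b)^\T=(b,a)$
preserves $<$ and reverses $\preceq$.  Note that $z<z^\T$ never holds.

A \Dfn{filling} is a finite multiset of cells.  It is \Dfn{symmetric} if it is
a sum of terms $z+z^\T$, so that cells on the axis have even multiplicity, and
its \Dfn{weight} is then the number of terms.  The support of a symmetric
filling is a \Dfn{symmetric set}, whose \Dfn{size} is its number of
\Dfn{pairs} $\{z,z^\T\}$.  Here $z=z^\T$ is allowed.

A \Dfn{flag} $K$ is a sequence of intervals
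$K_1\subset K_2\subset\dots\subset K_{2n-1}$ of integers with $|K_l|=l$.  Its
\Dfn{polyomino} is the union of the rectangles
$$Q_l=K_l\times K_{2n-l},\qquad 1\leq l\leq 2n-1.$$
Thus $Q_l^\T=Q_{2n-l}$.  A symmetric filling or set is \Dfn{$K$-admissible} if
it lies in the polyomino and has no $(k+1)$-chain in any $Q_l$.  We are
interested in the \Dfn{nesting flag} $N$ and the \Dfn{crossing flag} $X$, given
by
$$
N_l=[1,l]\qquad\text{and}\qquad
X_l=\begin{cases}[1,l]&\text{for $l\leq n$,}\\
  [n+1-l,n]&\text{for $l\geq n$.}\end{cases}
$$
For $n=3$, their polyominoes are the first and the last one in
Figure~\ref{fig:tour}.

\begin{figure}[h]
  \setlength{\arraycolsep}{1pt}
  \begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
    $\begin{array}{ccccc}
      \s&\s&\s&\s&\s\\ \s&\s&\s&\s&\\ \s&\s&\s&&\\ \s&\s&&&\\ \s&&&&
    \end{array}$
    &
    $\begin{array}{ccccc}
      &\s&&&\\ \s&\s&\s&\s&\s\\ &\s&\s&\s&y^\T\\ &\s&\s&\s&\\ &\s&y&&
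    \end{array}$
    &
    $\begin{array}{ccccc}
      &\s&x&&\\ \s&\s&\s&\s&\s\\ x^\T&\s&\s&\s&\\ &\s&\s&\s&\\ &\s&&&
    \end{array}$
    &
    $\begin{array}{ccccc}
      &&\s&&\\ &&\s&\s&\\ \s&\s&\s&\s&\s\\ &\s&\s&\s&\s\\ &&\s&\s&\s
    \end{array}$\\
    ${+}{+}{+}{+}$ & ${+}{+}{+}{-}$ & ${+}{+}{-}{+}$ & ${+}{+}{-}{-}$
  \end{tabular}
  \caption{Four polyominoes for $n=3$.  The signs and the cells $x$, $y$ are
    explained in Section~\ref{sec:tour}.}
  \label{fig:tour}
\end{figure}

\begin{lem}\label{lem:crossing}
  Type $C_n$ $k$-triangulations correspond bijectively to maximal
  $X$-admissible sets.
\end{lem}
\begin{proof}
  Send the cell $(a,b)$ to the diagonal $\{a+n,b\}$.  Transposition becomes the
  half-turn, and for $l\leq n$ the rectangle $Q_{2n-l}$ becomes the set of
  diagonals between $[1,l]$ and $[l+1,2n]$.  Hence we have a bijection from the
  polyomino to the set of all diagonals, and chains in the rectangles become
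  crossings.

  Conversely, a $(k+1)$-crossing consists of diagonals $\{u_t,v_t\}$ with
  $1\leq u_0<\dots<u_k<v_0<\dots<v_k\leq 2n$.  If $u_k>n$, then all $v_t$
  exceed $n$.  Thus, applying the half-turn if necessary, we may assume that
  $u_k\leq n$, and the crossing is then a chain in $Q_{2n-u_k}$.
\end{proof}

The next lemma is standard, and we include its proof for completeness.

\begin{lem}\label{lem:nesting}
  Symmetric fans of $k$ Dyck paths correspond bijectively to maximal
  $N$-admissible sets, and these all have size $k(2n-k)$.
\end{lem}
\begin{proof}
  Every chain in the polyomino of $N$ lies in some $Q_l$, and remains a chain
  when each cell $(a,b)$ is replaced by $(\min(a,b),\max(a,b))$.  So we may
  regard $N$-admissible sets as subsets of the trapezoid without
  $(k+1)$-chains.  Cut the trapezoid into \emph{lines} on which $b-a$ is
  constant, and let $z_1<\dots<z_r$ be one of them.

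  The union of a fan has no $(k+1)$-chain and contains $\min(k,r)$ cells of the
  line, so it is maximal.  It has $\sum_{i=1}^k(2n-2i+1)=k(2n-k)$ cells.  It
  determines the fan, whose $i$th path uses the $i$th occupied cell of each
  line.

  Conversely, let $S$ be maximal.  Let $\lambda(z)$ and $\mu(z)$ be the lengths
  of the longest chains of $S$ consisting of cells $<z$ and $>z$, respectively.
  We have $\lambda(z_1)=0$ and $\lambda(z_{t+1})\leq\lambda(z_t)+1$.  If
  $z_t\notin S$, then
  $$\lambda(z_{t+1})+\mu(z_t)\leq k\leq\lambda(z_t)+\mu(z_t),$$
  by concatenating chains and by maximality.  Therefore $\lambda(z_t)$ is the
  number of cells of $S$ among $z_1,\dots,z_{t-1}$.  If the line is not
  contained in $S$ and $z_t$ is its last missing cell, then it has
  $\lambda(z_t)+r-t\geq\lambda(z_t)+\mu(z_t)\geq k$ cells in $S$.  In any case
  it has exactly $\min(k,r)$.

  The $i$th occupied cells of the lines all satisfy $\lambda=i-1$, so no two of
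  them form a chain.  On adjacent lines they thus differ by a unit step, and
  they form a path from $(i,2n-i)$ to the axis.
\end{proof}

\begin{rmk}
  The crossing polyomino of~\cite{RubeyStump} consists of the columns
  $1,\dots,n$ of the polyomino of $X$.  The nesting polyomino consists of the
  same columns for $N$, drawn upside down.  The formulation of
  Theorem~\ref{thm:main} given there in terms of $0$-$1$-fillings, symmetric in
  the square $[1,n]^2$, therefore says that $N$ and $X$ have equally many
  maximal admissible sets.  This is what we will show.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shifting a chain in a rectangle}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:shift}

In this section we fix a rectangle $R=I\times J$, where $I$ and $J$ are
intervals.  We enlarge it by the row $a_0=\min I-1$ and the column
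$b_{k+1}=\max J+1$, setting
$$I^+=I\cup\{a_0\},\qquad J^+=J\cup\{b_{k+1}\},\qquad R^+=I^+\times J^+.$$
A rectangle $I'\times J'$ is \Dfn{wide} if $I'\subseteq I$ and $J'\supseteq J$,
and \Dfn{tall} if $I'\supseteq I$ and $J'\subseteq J$.  A filling $F$, not
necessarily symmetric, is \Dfn{shiftable} if it has a $k$-chain in $R$, but no
$(k+1)$-chain in $I\times J^+$ and none in $I^+\times J$.

Let $g$ and $g'$ be $k$-chains of a shiftable filling $F$ in $R$.  Neither
$g_t<g'_t$ nor $g'_t<g_t$ is possible, since we could splice a $(k+1)$-chain.
So $g_t$ and $g'_t$ are comparable under $\preceq$.  The larger one has the
minimum of the two rows and the maximum of the two columns, hence the larger
cells form a chain again.  Consequently, $F$ has a $\preceq$-largest $k$-chain
in $R$, its \Dfn{top chain} $e$.  We write $e_t=(a_t,b_t)$ for
$1\leq t\leq k$, and define a $(k+1)$-chain $f$ in $R^+$ by
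$$f_t=(a_t,b_{t+1})\quad\text{for}\quad 0\leq t\leq k.$$
For $k=2$, omitting all other rows and columns, the picture is
$$
\begin{array}{c|ccc}
     &b_1&b_2&b_3\\ \hline
  a_0&f_0&   &   \\
  a_1&e_1&f_1&   \\
  a_2&   &e_2&f_2
\end{array}
$$
The \Dfn{shift} of $F$ is the filling $\phi(F)=F-e+f$.  The following lemma is
the heart of the proof.

\begin{lem}\label{lem:push}
  Let $F$ be shiftable and let $Q$ be wide or tall.  For every chain $g$ of
  $F+f$ in $Q$ there is a chain $g'\preceq g$ of $F$ in $Q$, of the same
  length.
\end{lem}
\begin{proof}
  The reflection $(a,b)\mapsto(-b,-a)$ respects chains, the order $\preceq$ and
  the construction of $f$, and it exchanges wide and tall.  So let $Q$ be wide.
  By induction, it suffices to get rid of the first cell of $g$ that is not in
  $F$.  This cell is some $f_s$, and $s\geq1$ because $Q$ misses row $a_0$.  We
  index the cells of $g$ by consecutive integers so that $g_s=f_s$.

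  Replace $g_s$ by $e_s$, then $g_{s-1}$ by $e_{s-1}$, and so on, stopping as
  soon as the sequence is a chain.  We claim that each cell $e_t$ we need
  exists and satisfies $e_t\preceq g_t$.  This is clear for $t=s$.  Suppose
  that $g_{t+1}$ has been replaced, and that it has a predecessor $g_t$ for
  which $g_t<e_{t+1}$ fails.  As $g_t$ is strictly north of $e_{t+1}$, its
  column is at least $b_{t+1}$.  Hence $g_t,\dots,g_{s-1}$ lie in $R$.  If
  $t=0$, or if $e_t$ were strictly north of $g_t$, then
  $$e_1,\dots,e_t,\ g_t,\dots,g_{s-1},\ e_{s+1},\dots,e_k$$
  would be a $k$-chain of $F$ in $R$ whose $s$th cell $g_{s-1}$ is strictly
  north of $e_s$.  This is impossible, since $e$ is the top chain, and the
  claim follows.

  Finally, $e_t$ lies in $Q$, because its column is in $J$ and its row is
  between those of $g_t$ and $g_s$.
\end{proof}

\begin{lem}\label{lem:injective}
  The map $\phi$ is injective on shiftable fillings.
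\end{lem}
\begin{proof}
  By Lemma~\ref{lem:push}, the filling $F+f$ has no $(k+1)$-chain in
  $I\times J^+$ or in $I^+\times J$.  Let $g_0<\dots<g_k$ be a chain of $F+f$
  in $R^+$.  Then $g_0$ is in row $a_0$.  If the row of $g_t$ is at most $a_t$,
  then its column is at least $b_{t+1}$, for otherwise
  $g_0,\dots,g_t,e_{t+1},\dots,e_k$ is a chain in $I^+\times J$.  For $t<k$ it
  follows that the row of $g_{t+1}$ is at most $a_{t+1}$, for otherwise
  $e_1,\dots,e_{t+1},g_{t+1},\dots,g_k$ is a chain in $I\times J^+$.

  By induction, $f\preceq g$.  Thus $f$ can be recovered as the
  $\preceq$-smallest $(k+1)$-chain of $\phi(F)$ in $R^+$, and $f$
  determines~$e$.
\end{proof}

To keep a filling symmetric, we shift both $e$ and its mirror image.  The two
shifts do not disturb each other, essentially because transposition
reverses~$\preceq$.

\begin{lem}\label{lem:symmetric}
  Suppose that $J^+\subseteq I$ or $I^+\subseteq J$.  If $F$ is symmetric and
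  shiftable, then $\phi(F)^\T$ is shiftable, with the same top chain.  Hence
  $$\psi(F):=\phi\big(\phi(F)^\T\big)=F-e-e^\T+f+f^\T$$
  defines an injection into the symmetric fillings that raises the weight by
  one.
\end{lem}
\begin{proof}
  The filling $\phi(F)^\T=F-e^\T+f^\T$ still contains $e$, since a common cell
  of $e$ and $e^\T$ lies on the axis and has multiplicity at least two in $F$.

  Let $Q$ be one of $R$, $I\times J^+$ and $I^+\times J$, and let $g$ be a
  chain of $\phi(F)^\T$ in $Q$.  By assumption, $Q^\T$ is wide or tall.
  Applying Lemma~\ref{lem:push} to $g^\T$ and transposing back, we find a chain
  $g'\succeq g$ of $F$ in $Q$.  So $g$ has length at most $k$, and if it is a
  $k$-chain in $R$, then $g\preceq g'\preceq e$.  Injectivity follows from
  Lemma~\ref{lem:injective}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
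\section{From the nesting flag to the crossing flag and back}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:tour}

For a family $\mathcal F$ of symmetric fillings, let $\mathcal F(q)$ be its
generating function by weight, and let $H_K(q)$ be this series for the
$K$-admissible fillings.  Grouping fillings by their support, we obtain
\begin{equation}\label{eq:support}
  H_K(q)=\sum_{S}\Big(\frac{q}{1-q}\Big)^{\operatorname{size}(S)},
\end{equation}
where $S$ runs over the $K$-admissible sets.  Thus $H_K$ determines the number
of these sets of each size.

Up to translation, a flag is described by its \Dfn{word}
$w_2w_3\cdots w_{2n-1}$, where $w_l$ is $+$ or $-$ according as $K_l$ extends
$K_{l-1}$ by a larger or by a smaller integer.  The words of $N$ and $X$ are
$+^{2n-2}$ and $+^{n-1}-^{n-1}$.  We use two kinds of moves, each altering a
single interval.

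An \Dfn{end move} changes the first or the last letter, that is, it alters
$K_1$ or $K_{2n-1}$.  This merely relocates the one pair of cells that belongs
to no rectangle other than $Q_1$ and $Q_{2n-1}$.  Since a single row or column
contains no $(k+1)$-chain, the admissible fillings are unchanged up to this
relocation.

A \Dfn{slide at $i$}, for $2\leq i\leq 2n-2$ and $i\neq n$, exchanges two
different letters $w_i$ and $w_{i+1}$, that is, it alters $K_i$.  We allow it
only if $w_i=w_{2n-i}$ beforehand.

\begin{prop}\label{prop:slide}
  If a slide turns $K$ into $K'$, then $H_K(q)\geq H_{K'}(q)$, coefficient by
  coefficient.
\end{prop}
\begin{proof}
  Let the slide be at $i$, and put $j=2n-i$.  Negating all integers reverses
  all signs and maps chains to chains, so we may assume that $w_i=w_j=+$.  We
  use the notation of Section~\ref{sec:shift} with
  $$I=K_{i-1},\qquad J=K_{j-1},\qquad I^+=K'_i,\qquad J^+=K_j.$$
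  Since $|i-j|\geq2$, we have $J^+\subseteq I$ or $I^+\subseteq J$.

  The rectangles $Q_l$ with $l\neq i,j$ are \emph{common} to both flags.  They
  are wide for $l<i$ and tall for $l>i$, and transposition permutes them.
  Among them are $Q_{i-1}\supseteq I\times J^+$ and
  $Q_{i+1}\supseteq I^+\times J$.  So the common rectangles cover all of
  $K_i\times K_j$ except its south-east corner $y$, and all of
  $R^+=K'_i\times K_j$ except its north-east corner $x$.  Each of these two
  corners lies in just one rectangle of its flag.  Let
  \begin{itemize}
  \item $\M$ consist of the symmetric fillings of the union of the common
    rectangles with no $(k+1)$-chain in any of them,
  \item $\A$ consist of the members of $\M$ with a $k$-chain in $R$, and
  \item $\B$ consist of the members of $\M$ with a $(k+1)$-chain in $R^+$.
  \end{itemize}

  A chain in $K_i\times K_j$ that lies in no common rectangle meets both the
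  last row and the last column, so it is a chain in $R$ followed by $y$.  Thus
  the $K$-admissible fillings are the $F+r(y+y^\T)$ with $F\in\M$ and $r\geq0$,
  where $r=0$ if $F\in\A$.  On the other hand, $x$ is in no $2$-chain of $R^+$.
  Thus the $K'$-admissible fillings are the $F+r(x+x^\T)$ with
  $F\in\M\setminus\B$ and $r\geq0$.  We conclude that
  \begin{equation}\label{eq:difference}
    H_K(q)=\frac{\M(q)-q\A(q)}{1-q}\qquad\text{and}\qquad
    H_{K'}(q)=\frac{\M(q)-\B(q)}{1-q}.
  \end{equation}

  Every $F\in\A$ is shiftable.  Its chain $f$ avoids $x$, and by
  Lemma~\ref{lem:push} neither of the two shifts making up $\psi$ creates a
  $(k+1)$-chain in a common rectangle.  So $\psi(F)$ belongs to $\M$, and it
  contains $f$.  By Lemma~\ref{lem:symmetric}, $\psi$ is therefore an injection
  $\A\to\B$, and $\B(q)\geq q\A(q)$.
\end{proof}

\begin{eg}
  The two middle polyominoes of Figure~\ref{fig:tour}, with rows and columns
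  $0,\dots,4$, differ by a slide at $4$.  Here $R=[1,3]\times\{1\}$.  For $k=1$,
  the map $\psi$ finds the northernmost occupied cell $(a,1)$ of $R$, trades
  one copy of it for $(0,1)$ and $(a,2)$, and does the same with the mirror
  images.
\end{eg}

\begin{prop}\label{prop:tour}
  There is a sequence of moves from $N$ to $X$ along which $H_K(q)$ is
  constant, and for each of its slides the map $\psi\colon\A\to\B$ is a
  bijection.  In particular, $N$ and $X$ have equally many admissible sets of
  each size.
\end{prop}
\begin{proof}
  Start with $+^{2n-2}$.  Change the last letter to $-$, and move it to the
  left past all letters $+$ in the second half of the word.  These slides are
  allowed, since they have $i>n$ and $w_i=+=w_{2n-i}$.  After $n-1$ such rounds
  we arrive at $+^{n-1}-^{n-1}$.

  Now change the first letter to $-$, and move it to the right past all letters
  $+$.  These slides have $i<n$ and $w_i=-=w_{2n-i}$, so they are allowed, too.
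  After $n-1$ rounds we arrive at $-^{2n-2}$, which is the nesting flag with
  all integers negated.  Proposition~\ref{prop:slide} gives
  $$H_N(q)\geq\dots\geq H_X(q)\geq\dots\geq H_N(q),$$
  so equality holds at every step.  By~\eqref{eq:difference}, each injection
  $\psi$ is onto.  The last assertion follows from~\eqref{eq:support}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal admissible sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:maximal}

The argument in~\cite{RubeyStump} ends with the count by size that we have just
obtained.  To pass from there to Theorem~\ref{thm:main}, one has to know that
all type $C_n$ $k$-triangulations have the same size.  This is
\cite[Corollary~7]{SollWelker}, but it also follows from the surjectivity
of~$\psi$.

\begin{lem}\label{lem:pure}
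  Let $K'$ arise from $K$ by one of the slides in Proposition~\ref{prop:tour}.
  If all maximal $K$-admissible sets have size $D$, then so do all maximal
  $K'$-admissible sets.
\end{lem}
\begin{proof}
  We keep the notation from the proof of Proposition~\ref{prop:slide}.
  Membership in $\M$, $\A$ and $\B$ depends only on the support, so it makes
  sense for symmetric sets.  A maximal $K'$-admissible set has the form
  $G\cup\{x,x^\T\}$, where $G$ is a maximal set in $\M\setminus\B$.  Its size
  is at most $D$, because $H_K=H_{K'}$.  The set $G$ is $K$-admissible, so it
  extends to a $K$-admissible set of size $D$.  It therefore suffices to show
  that there is at most one pair whose addition leaves $G$ $K$-admissible.

  If no set in $\M$ properly contains $G$, the only candidate is $\{y,y^\T\}$.
  Otherwise, we use the following observation:
  \begin{itemize}
  \item[$(*)$] for every set $S\supsetneq G$ in $\M$, there is an $F\in\A$
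    which contains $S$ and whose chain $f$ is contained in $S$.
  \end{itemize}
  Indeed, $S\in\B$ by the maximality of $G$.  So the filling with multiplicity
  four on each cell of $S$ equals $\psi(F)$ for some $F\in\A$, and $\psi$
  raises no multiplicity by more than two.

  Among the top chains of all $F\in\A$ containing $G$, choose a
  $\preceq$-maximal one $e$, and let $f$ be the associated $(k+1)$-chain.  Then
  every $F\in\A$ that contains both $G$ and $e$ has top chain $e$.  Clearly $f$
  is disjoint from $e$.  It is also disjoint from $e^\T$: from $f_t=e_s^\T$ we
  would get $a_t-a_s=b_s-b_{t+1}$, but the left side is negative exactly for
  $t<s$, and the right side exactly for $t\geq s$.

  If $e\not\subseteq G$, then $(*)$ applied to $S=G\cup e\cup e^\T$ gives
  $f\subseteq S$, and hence $f\subseteq G$, contradicting $G\notin\B$.  Thus
  $e\subseteq G$, and $\{y,y^\T\}$ cannot be added.  If another pair
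  $\{z,z^\T\}$ can be added, then $(*)$ gives $f\subseteq G\cup\{z,z^\T\}$.
  Since $f\not\subseteq G$, this determines the pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:nesting}, all maximal $N$-admissible sets have size
  $k(2n-k)$.  End moves preserve this property, and so do the slides leading to
  $X$, by Lemma~\ref{lem:pure}.  For both $N$ and $X$, the maximal admissible
  sets are thus precisely the admissible sets of size $k(2n-k)$.  Their numbers
  agree by Proposition~\ref{prop:tour}.  By Lemmas~\ref{lem:nesting}
  and~\ref{lem:crossing}, these are the number of symmetric fans and the number
  of type $C_n$ $k$-triangulations.
\end{proof}

\begin{rmk}
  Like the original proof, ours passes through fillings with multiplicities and
  then uses~\eqref{eq:support}.  It does not give an explicit bijection between
  triangulations and fans.  For that, one can combine~\cite{HamakerWilliams}
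  with~\cite{HPPW}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BWX}
J\"orgen Backelin, Julian West, and Guoce Xin, \emph{Wilf-equivalence for
  singleton classes}, Adv. in Appl. Math. \textbf{38} (2007), 133--148.

\bibitem{BMS}
Mireille Bousquet-M\'elou and Einar Steingr\'{\i}msson, \emph{Decreasing
  subsequences in permutations and Wilf equivalence for involutions}, J.
  Algebraic Combin. \textbf{22} (2005), 383--409, arXiv:math/0405334.

\bibitem{CLS}
Cesar Ceballos, Jean-Philippe Labb\'e, and Christian Stump, \emph{Subword
  complexes, cluster complexes, and generalized multi-associahedra}, J.
  Algebraic Combin. \textbf{39} (2014), 17--51, arXiv:1108.1776.

\bibitem{HPPW}
Zachary Hamaker, Rebecca Patrias, Oliver Pechenik, and Nathan Williams,
  \emph{Doppelg\"angers: bijections of plane partitions}, Int. Math. Res. Not.
  (2020), 487--540, arXiv:1602.05535.

\bibitem{HamakerWilliams}
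Zachary Hamaker and Nathan Williams, \emph{Subwords and plane partitions},
  Proceedings of FPSAC 2015, Discrete Math. Theor. Comput. Sci. Proc. (2015),
  241--252.

\bibitem{Jonsson}
Jakob Jonsson, \emph{Generalized triangulations and diagonal-free subsets of
  stack polyominoes}, J. Combin. Theory Ser. A \textbf{112} (2005), 117--142.

\bibitem{Krattenthaler}
Christian Krattenthaler, \emph{Growth diagrams, and increasing and decreasing
  chains in fillings of Ferrers shapes}, Adv. in Appl. Math. \textbf{37}
  (2006), 404--431, arXiv:math/0510676.

\bibitem{deMier}
Anna de Mier, \emph{$k$-noncrossing and $k$-nonnesting graphs and fillings of
  Ferrers diagrams}, Combinatorica \textbf{27} (2007), 699--720,
  arXiv:math/0602195.

\bibitem{PoznanovicYan}
Svetlana Poznanovi\'c and Catherine~H. Yan, \emph{Maximal increasing sequences
  in fillings of almost-moon polyominoes}, arXiv:1403.6223.

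\bibitem{Proctor}
Robert~A. Proctor, \emph{Shifted plane partitions of trapezoidal shape}, Proc.
  Amer. Math. Soc. \textbf{89} (1983), 553--559.

\bibitem{Rubey}
Martin Rubey, \emph{Increasing and decreasing sequences in fillings of moon
  polyominoes}, Adv. in Appl. Math. \textbf{47} (2011), 57--87,
  arXiv:math/0604140.

\bibitem{RubeyStump}
Martin Rubey and Christian Stump, \emph{Crossings and nestings in set
  partitions of classical types}, arXiv:0904.1097, version of April 2009.

\bibitem{SollWelker}
Daniel Soll and Volkmar Welker, \emph{Type-B generalized triangulations and
  determinantal ideals}, Discrete Math. \textbf{309} (2009), 2782--2797,
  arXiv:math/0607159.

\end{thebibliography}

\end{document}
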